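\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\Int}{\mathrm{int}}

\title{An elementary proof that Khovanov homology does not detect rim surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren and Zhan used skein lasagna modules to prove that the Khovanov cobordism map of a surface in $B^4$ is unchanged by rim surgery, and indeed by any local annulus replacement. We give a short proof of their theorem, over every commutative ring, that involves only links in $S^3$. The replacement takes place in a ball whose boundary link has torsion-free Bar-Natan homology in degree zero. This follows from one skein exact sequence, and it reduces the theorem to Lee's theory.
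\end{abstract}

\maketitle

\section{Introduction}
The rim surgery of Fintushel and Stern \cite{FS97} modifies an oriented surface $\Sigma$ in an oriented $4$-manifold near a simple closed curve $\gamma\subset\Sigma$. A tubular neighborhood $S^1\times B^3$ of $\gamma$ meets $\Sigma$ in the annulus $S^1\times B^1$, and one ties the same knot into every arc $\{\theta\}\times B^1$. The operation is a source of exotic surfaces, both in closed manifolds \cite{FS97} and in the $4$-ball \cite{JMZ21}.

Hayden and Sundberg \cite{HS24} showed that the cobordism maps of Khovanov homology \cite{Kho00} distinguish certain exotic surfaces in $B^4$, and asked whether these maps can detect rim surgery. Ren and Zhan proved that they cannot.

\begin{Thm}[{\cite[Theorem~1]{RZ26}}]\label{thm:main}
Let $\Sigma\subset B^4$ be a smooth, oriented, properly embedded surface bounded by a link $L$, and let $\Sigma'$ be obtained from it by a local annulus replacement. Then $\Sigma$ and $\Sigma'$ induce the same map $Kh(\emptyset;R)\to Kh(L;R)$ for every commutative ring $R$.
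\end{Thm}

A \textit{local annulus replacement} exchanges $S^1\times B^1$ for an arbitrary smooth, properly embedded annulus in $S^1\times B^3$ with the same boundary. As Ren and Zhan observe, it follows that no sequence of such moves relates the exotic pairs of \cite{HS24}.

There are two proofs in \cite{RZ26}. The first works over fields of characteristic other than $2$ and uses a computation of skein lasagna modules from \cite{MWW23}. The second works over any ring. It rests on the functoriality of Rozansky--Willis homology for links in connected sums of copies of $S^1\times S^2$, which was established in \cite{RSWWZ25,Ren26}, again through skein lasagna modules.

Our proof uses neither of these theories. Its inputs are the functoriality of Bar-Natan homology $H(\bullet)$ over $\Z[h]$ for classical links, Lee's basis, and the values of closed surfaces. For $k\in\Z$ and $n\ge0$, let $J_{k,n}$ be the link formed by the closure of the $2$-braid $\sigma^{2k}$, with its two strands oppositely oriented, together with $n$ arbitrarily oriented \textit{belts}, that is, small parallel circles each going once around both strands (Figure~\ref{fig:belt}, left). The new ingredient is the following.

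\begin{Prop}\label{prop:free}
In homological degree zero, the Bar-Natan homology $H^0(J_{k,n})$ is a torsion-free $\Z[h]$-module.
\end{Prop}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in three steps. We enclose the replacement in a ball with boundary link $J_{k,n}$, show that the classes of the two surfaces in this ball differ by torsion, and prove Proposition~\ref{prop:free}. Section~\ref{sec:generalization} records two extensions.

The strategy of determining a Khovanov cobordism map from its deformation goes back to the work of Rasmussen \cite{Ras05} and Tanaka \cite{Tan06} on closed surfaces. Ren and Willis \cite{RW24} also compare the Khovanov and Lee homologies of cables in a single homological degree. The ball in Step~1 is the one used for rim surgeries in \cite[Section~2]{RZ26}, except that we impose no framing conditions. The conclusion of Step~2 is known in substance from Rasmussen's formula for Lee cobordism maps \cite{Ras05}. To control signs we derive it by capping off, a device also used in \cite{RZ26}.

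\section{The proof}\label{sec:proof}
Let $C(J)$ be the Khovanov complex of a diagram of an oriented link $J$, built from the Frobenius algebra
\[
\cA=\Z[h][X]/(X^2-hX),\qquad \Delta(1)=X\otimes1+1\otimes X-h\,1\otimes1,\qquad \varepsilon(1)=0,\quad\varepsilon(X)=1
\]
over $\Z[h]$ \cite{BN05,Kho06}, and let $H(J)$ be its homology. Put $F=\Q(h)$ and $H_F(J)=H(J)\otimes_{\Z[h]}F$. By \textit{torsion} we mean the kernel of $H(J)\to H_F(J)$, so that integer torsion is included. We use three standard facts.

\begin{enumerate}
\item[(K1)] \textit{Functoriality} \cite{Jac04,BN05}, \cite[Theorem~A]{Vog20}. Oriented link cobordisms in $\R^3\times I$ induce chain maps of homological degree zero. These are invariant up to homotopy under isotopy rel boundary, and compatible with composition and split union. The original maps are defined up to sign, and we fix the signs by using Vogel's functor of weight $1$. The base change $\Z[h]\to R$, $h\mapsto0$, of the complexes and maps gives $Kh(\bullet;R)$ and its cobordism maps.

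\item[(K2)] \textit{Lee's theorem} \cite{Lee05,MTV07}. The space $H_F(J)$ has a basis indexed by the orientations of $J$. The basis element of an orientation is its oriented resolution, with each circle labeled $X$ or $X-h$ according to the color on its left in a fixed checkerboard coloring of the diagram.

\item[(K3)] \textit{Closed surfaces} \cite{Ras05,Tan06}, \cite[Theorem~C]{Vog20}. A closed oriented surface in $\R^4$ with components of genera $g_1,\dots,g_r$ evaluates to $\prod_iz(g_i)$, where $z(g)=\varepsilon((2X-h)^g)$. In particular, $z(0)=z(2)=0$ and $z(1)=2$.
\end{enumerate}

After deleting a point of $S^3\setminus J$, we view a surface $S\subset B^4$ bounded by $J$ as a cobordism $\emptyset\to J$, and write $[S]\in H^0(J)$ for the image of $1$. By (K1), Theorem~\ref{thm:main} follows for all $R$ at once if we show that $[\Sigma]=[\Sigma']$.\smallskip

\textbf{Step 1}: Enclose the replacement in a ball.

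Let $N=S^1\times B^3\subset\Int(B^4)$ be the region of the replacement, and pick $p\in S^2\setminus\partial B^1$. Circles in a $4$-ball are unknotted, so some section of $\partial N=S^1\times S^2\to S^1$ bounds a properly embedded disk $D$ in $\Int(B^4)\setminus\Int(N)$. All sections are isotopic because $S^2$ is simply connected, so we may take $\partial D=S^1\times\{p\}$. Make $D$ transverse to $\Sigma$, with intersection points $y_1,\dots,y_n$.

Thicken $D$ to a thin $2$-handle $D\times D^2$ that meets $\Sigma$ in the disks $\{y_i\}\times D^2$ and is attached fiberwise along $S^1\times E$, where $E\subset S^2\setminus\partial B^1$ is a small disk around $p$. This handle cancels the $1$-handle of $N$, so $B=N\cup(D\times D^2)$ is a $4$-ball. Its boundary is the union of the solid tori $V=S^1\times(S^2\setminus\Int(E))$ and $D\times\partial D^2$, so $V$ is unknotted in $\partial B$. The link $J=\Sigma\cap\partial B=\Sigma'\cap\partial B$ consists of
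\begin{itemize}
\item the circles $K_1\cup K_2=S^1\times\partial B^1$, which are oppositely oriented parallel copies of the core of $V$ with respect to some framing;
\item the circles $M_i=\{y_i\}\times\partial D^2$, which become $n$ meridians of $V$ when the $y_i$ are slid to distinct points of $\partial D$.
\end{itemize}
Hence $J=J_{k,n}$ for some $k$. Each of $S=\Sigma\cap B$ and $S'=\Sigma'\cap B$ consists of an annulus bounded by $K_1\cup K_2$ and $n$ disks bounded by the $M_i$.

Join $\partial B$ to the deleted point of $\partial B^4$ by an arc outside $B$ that misses $\Sigma$. After an ambient isotopy rel $\partial B^4$, the ball $B$ is concentric and the arc is radial. Then $\Sigma$ and $\Sigma'$ are the composites of $S$ and $S'$ with one and the same cobordism $J\to L$ in $\R^3\times I$. It therefore suffices to prove that $[S]=[S']$ in $H^0(J)$.\smallskip

\textbf{Step 2}: The difference $[S]-[S']$ is torsion.

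For a component $K$ of $J$, add a small unknotted handle to the component $K\times I$ of $J\times I$, and let $G_K$ be $h^{-1}$ times the induced endomorphism of $H_F(J)$. This cobordism splits off a small circle and merges it back, so $G_K$ is multiplication by $\pm(2X-h)/h$ at a basepoint on $K$. The labels $X$ and $X-h$ are eigenvectors of $(2X-h)/h$ with eigenvalues $1$ and $-1$, and in Lee's basis the label at the basepoint records the direction of $K$. Thus, by (K2), the $G_K$ are commuting involutions whose joint eigenspaces are all lines.

A small handle slides along an annulus from one end to the other. So in $H_F(J)$ both $[S]$ and $[S']$ lie in $U=\ker(G_{K_1}-G_{K_2})$. Write $G_0=G_{K_1}$ and $G_i=G_{M_i}$ for $1\le i\le n$. Then $U$ is a direct sum of lines $U_e$, indexed by $e=(e_0,\dots,e_n)\in\{\pm1\}^{n+1}$, and the projection of $U$ onto $U_e$ is
\[
P_e=\prod_{i=0}^n\frac{1+e_iG_i}{2}.
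\]
Let $\phi\colon H_F(J)\to F$ be induced by $S$ turned upside down. Capping off either $S$ or $S'$ with this cobordism gives one torus and $n$ spheres. Expanding $P_e$ and applying (K3) to each term, we obtain
\[
\phi(P_e[S])=\phi(P_e[S'])=\frac{z(1)+e_0z(2)/h}{2}\,\prod_{i=1}^n\frac{z(0)+e_iz(1)/h}{2}=\frac{e_1\cdots e_n}{h^n}\ne0.
\]
Hence $\phi$ is injective on the line $U_e$, and $P_e[S]=P_e[S']$. Summing over $e$ gives $[S]=[S']$ in $H_F(J)$.\smallskip

\textbf{Step 3}: There is no torsion.

We prove Proposition~\ref{prop:free} by induction on $n$, for all $k$ and all orientations of the belts simultaneously.

For $n=0$, the braid closure diagram has $m=2|k|$ crossings, all of the same sign. If none is negative, then $C^{-1}=0$, and $H^0$ is a submodule of the free module $C^0$. Otherwise $C^1=0$, and $H^0$ is the cokernel of $C^{-1}\to C^0$. In this case $C^0=\cA^{\otimes m}$ comes from the oriented resolution, which is a necklace of $m$ circles. Write $X_i$, $i\in\Z/m$, for the variable of the $i$-th circle. In the $i$-th summand of $C^{-1}$, the circles $i$ and $i+1$ are fused, and the differential $\pm\Delta$ maps this summand onto the ideal generated by $X_i+X_{i+1}-h$. Since $X\mapsto h-X$ is an involution of $\cA$ and $m$ is even,
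\[
H^0=\cA^{\otimes m}/(X_i+X_{i+1}-h:i\in\Z/m)\cong\cA,
\]
which is free.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=1pt,line cap=round,scale=1.15]
\foreach \s in {0,4,8}{
\begin{scope}[shift={(\s,0)}]
  \draw (0,-1.2)--(0,-.6) (0,-.1)--(0,1.1);
  \draw (.8,-1.2)--(.8,-.47) (.8,-.23)--(.8,1.1);
  \draw (-.25,-.35)--(-.35,-.35) arc[start angle=270,end angle=90,radius=.35]--(-.12,.35);
  \draw (.12,.35)--(.68,.35);
  \draw (.92,.35)--(1.15,.35) arc[start angle=90,end angle=-90,radius=.35]--(.25,-.35);
\end{scope}}
\draw (-.25,-.35)--(.25,-.35) (0,-.6)--(0,-.47) (0,-.23)--(0,-.1);
\node at (-.22,-.6) {$c$};
\node at (0,1.35) {$K_1$};
\node at (.8,1.35) {$K_2$};
\node at (.4,-1.55) {$\cD$};
\begin{scope}[shift={(4,0)}]
  \draw (0,-.6) to[out=90,in=180] (.25,-.35);
  \draw (-.25,-.35) to[out=0,in=270] (0,-.1);
  \node at (.4,-1.55) {$\cD_0$};
\end{scope}
\begin{scope}[shift={(8,0)}]
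  \draw (0,-.6) to[out=90,in=0] (-.25,-.35);
  \draw (.25,-.35) to[out=180,in=270] (0,-.1);
  \node at (.4,-1.55) {$\cD_1$};
\end{scope}
\end{tikzpicture}
\caption{A belt and its two smoothings at $c$. Reading upwards, the left strand of $\cD_0$ passes in front of the right strand and returns behind it, and in $\cD_1$ it does the opposite. These two tangles are isotopic to the full twists $\sigma^{2}$ and $\sigma^{-2}$.}
\label{fig:belt}
\end{figure}

For $n\ge1$, take a diagram $\cD$ of $J_{k,n}$ in which one belt appears as in Figure~\ref{fig:belt}, and let $\cD_0,\cD_1$ be its $0$- and $1$-smoothings at the crossing $c$. Each smoothing trades the belt for a full twist. With the orientations inherited from outside the figure, $\cD_0$ and $\cD_1$ therefore represent $J_{k+1,n-1}$ and $J_{k-1,n-1}$.

The usual short exact sequence
\[
0\to C(\cD_1)\to C(\cD)\to C(\cD_0)\to0
\]
has no shifts in homological degree. Indeed, the term given by the oriented smoothing of a crossing is never shifted, and $\cD_0$ is the oriented smoothing for one orientation of the belt, while $\cD_1$ is the oriented smoothing for the other. These two orientations define the same grading on $C(\cD)$, because $K_1$ and $K_2$ run in opposite directions, so that the belt has exactly two negative crossings in either case. We obtain an exact sequence
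\[
H^{-1}(\cD_0)\xrightarrow{\ \delta\ }H^0(\cD_1)\to H^0(\cD)\to H^0(\cD_0).
\]
By (K2),
\[
\dim H_F(\cD)=2^{n+2}=\dim H_F(\cD_0)+\dim H_F(\cD_1),
\]
so all connecting maps vanish over $F$. Thus the image of $\delta$ is torsion. By induction $H^0(\cD_1)$ is torsion-free, and so $\delta=0$. Now $H^0(\cD)$ contains the torsion-free module $H^0(\cD_1)$, and the quotient embeds in $H^0(\cD_0)$, which is also torsion-free by induction. This proves Proposition~\ref{prop:free}.

Steps 2 and 3 give $[S]=[S']$ in $H^0(J)$, and Theorem~\ref{thm:main} follows by Step~1.\qed

\begin{Rmk}
The equality also holds with its exact sign in the $\mathfrak{gl}_2$ foam normalization used in \cite{RZ26}. Changing the normalization leaves $[S']=\pm[S]$. Cap off $S$ and $S'$ by the same surface so as to obtain two closed connected surfaces of the same odd genus. Their values are nonzero by (K3). They are equal by Tanaka's argument \cite{Tan06}: the two surfaces become isotopic after adding tubes \cite{HK79}, and by neck cutting each pair of tubes multiplies the value by $(2X-h)^2=h^2$. So the sign is $+$.
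\end{Rmk}

\section{Generalizations}\label{sec:generalization}
The argument gives more than Theorem~\ref{thm:main} in two respects.

First, it applies to the Bar-Natan chain map of any oriented cobordism $\Sigma\colon L_0\to L_1$ in $\R^3\times I$. Construct $B$ as in Step~1 and drag it towards $\R^3\times\{0\}$ along an arc that misses $\Sigma$. This expresses $\Sigma$ and $\Sigma'$ as the composites of the split unions $(L_0\times I)\sqcup S$ and $(L_0\times I)\sqcup S'$ with a common cobordism. The equality $[S]=[S']$ says that the two chain maps $\Z[h]\to C(J)$ are homotopic. By (K1), $\Sigma$ and $\Sigma'$ then induce homotopic maps $C(L_0)\to C(L_1)$ over $\Z[h]$.

Second, Steps 2 and 3 do not use the way in which $S'$ is embedded in $B$. The cobordism map is therefore unchanged if we replace $S$ by any disjoint union of an annulus bounded by $K_1\cup K_2$ and disks bounded by the $M_i$, however these are knotted and linked in $B$.

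Ren and Zhan also extend their theorem to skein lasagna classes in simply connected $4$-manifolds and to parallel cables of surfaces \cite[Section~4]{RZ26}. We do not reprove these extensions. The ball of Step~1 exists whenever $\gamma$ is null-homotopic in the ambient manifold, but the induction in Step~3 is particular to belts around two strands.

\end{document}
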